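\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{rmk}[definition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{Generalized Persistence Diagrams in Output-polynomial Time\\ for Any Number of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
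The generalized persistence diagram of a $d$-parameter filtration of size $n$ is a function on about $n^{2d}$ intervals, but its number of non-zero values, $C$, can be far smaller. Output-sensitive algorithms were known only for $d\le 2$. We give one for every $d$. On non-degenerate filtrations it takes time $(d\log n)^{O(1)}\,C(n^2+C)$, and $O(Cn^2)$ when $d$ is fixed. It rests on the fact that the values of the diagram are beta invariants of matroids, which cannot vanish by accident. We also find the limits of such algorithms. When $d$ is unbounded, the quadratic dependence on $C$ is optimal under the Strong Exponential Time Hypothesis. When ties are allowed, no output-polynomial algorithm exists unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

The persistence diagram of a 1-parameter filtration~\cite{ELZ} can be obtained by M\"obius inversion~\cite{Patel}, an operation that makes sense over any finite poset. This observation has produced several multi-parameter diagrams. Kim and M\'emoli~\cite{KM} invert the generalized rank invariant, and the result can have super-polynomial size~\cite{KKL}. McCleary and Patel~\cite{McP} invert the birth--death function; see also~\cite{GM}. Their diagram is the subject of this paper. It encodes the rank invariant, and away from the diagonal it is the signed barcode by hooks of Botnan, Oppermann, and Oudot~\cite{BOO}.

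Let $n$ be the total number of minimal grades at which simplices enter the filtration, and let $C$ be the number of non-zero values of the diagram, over all homological degrees. For two parameters, Morozov and Patel~\cite{MP} compute the diagram of a complex with $m\le n$ simplices in time $O(n^2m+Cm)$. Clause et al.~\cite{CDMW} compute a related encoding of the rank invariant in cubic time. Both methods move a path across the plane by vineyard updates~\cite{CEM}, and so visit every cell of the grid.

For three or more parameters, no output-sensitive algorithm seems to be known. Gr\"obner bases give access to the rank invariant~\cite{CSZ}, and presentations can be computed efficiently for two and three parameters~\cite{LW,Three}, but these methods do not locate the support of the diagram. Evaluating the definition means examining about $n^{2d}$ intervals, even when $C$ is linear in $n$. We ask whether the number of parameters has to appear in the exponent when the answer is small.

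We show that it does not. Like~\cite{MP}, we call a filtration \emph{non-degenerate} if no two of its minimal grades share a coordinate. Our contributions are as follows.
\begin{enumerate}
\item For every $d$, the diagram of a non-degenerate filtration can be computed in time $(d\log n)^{O(1)}C(n^2+C)$. For fixed $d$, the time is $O(Cn^2)$. This is the cost per interval of the original 1-parameter algorithm (Theorem~\ref{thm:main}).
\item For fixed $d\ge2$, it can also be computed in time $n^{\omega}C^{1-\omega/(2d-1)}\log^{O(1)}n$, where $\omega$ is an exponent for matrix multiplication (Theorem~\ref{thm:fast}). For $d=2$ this is at most cubic, up to logarithms.
\item Under the Strong Exponential Time Hypothesis, no algorithm for all $d$ runs in time $(nd)^{O(1)}C^{2-\varepsilon}$ (Theorem~\ref{thm:seth}).
\item With ties, no algorithm runs in time $(ndC)^{O(1)}$ unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis, the exponent must grow linearly in $d$ (Theorem~\ref{thm:ties}).
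\end{enumerate}
The algorithms are deterministic and work over any field. The lower bounds hold already for graphs.

Sections~\ref{sec:background} and~\ref{sec:prelim} reduce the problem to one about graded matrices. Section~\ref{sec:matroids} shows that the diagram is supported exactly on the corners of certain upsets, and explains how to find these corners. Section~\ref{sec:algorithm} gives the algorithms and Section~\ref{sec:lower} the lower bounds.

The link with matroids has a precedent in commutative algebra. Charalambous and Tchernev~\cite{CT} showed that the Betti numbers of a multigraded module of generic type are beta invariants of minors, extending the theory of generic monomial ideals~\cite{BPS}. Our Theorem~\ref{thm:local} is an elementary counterpart of their result for Hilbert functions. What is new here is its use to bound every intermediate object of a computation by the size of the final answer.

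\section{Background}
\label{sec:background}

\subsection{M\"obius inversion}

We order $\N^k$ coordinatewise, with join $\vee$ and meet $\wedge$. For $I\subseteq\{1,\dots,k\}$, let $\one_I$ be its indicator vector, and write $\one_i$ for $\one_{\{i\}}$. A function $f:\N^k\to\Z$ is taken to be zero at points with a negative coordinate. Its \emph{M\"obius inversion}~\cite{Rota} is
\[
\nabla f(x)=\sum_{I}(-1)^{|I|}f(x-\one_I),
\]
the unique function with $f(x)=\sum_{y\le x}\nabla f(y)$. The \emph{size} $\size f$ is the number of points where $\nabla f\neq0$. Uniqueness gives the following lemma.

\begin{lemma}\label{lem:project}
Suppose $\nabla f$ is supported in $\{0,\dots,n\}^k$, and $f'$ is obtained from $f$ by setting some arguments to $n$. Then $\nabla f'$ is obtained by summing $\nabla f$ over those arguments. In particular, $\size{f'}\le\size f$.
\end{lemma}

\subsection{Filtrations}

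A \emph{$d$-filtration} $F$ of a finite simplicial complex assigns to each simplex a non-empty antichain in $\N^d$, its \emph{lower corners}. The set $F(x)$ consists of the simplices with a lower corner below $x$, and it is required to be a subcomplex. Let $n$ be the total number of lower corners. Only the order of the coordinates matters, so we take them in $\{1,\dots,n\}$. Put $L=\{0,\dots,n+1\}^d$ and $\top=(n+1,\dots,n+1)$.

Fix a field. Write $C_qF(x)$, $Z_qF(x)$, $B_qF(x)$ for the $q$-chains, cycles and boundaries of $F(x)$, and $\cc_q(x)$, $\zz_q(x)$, $\bb_q(x)$ for their dimensions.

\begin{definition}[\cite{McP,MP}]
For $a\le b$ in $L$, the \emph{birth--death function} $ZB_q[a,b]$ is $\dim(Z_qF(a)\cap B_qF(b))$ if $b\ne\top$, and $\zz_q(a)$ if $b=\top$. The \emph{persistence diagram} $\Dgm_q$ is the unique function on intervals of $L$ with
\[
ZB_q[a,b]=\sum_{a'\le a,\ b'\le b,\ a'\le b'}\Dgm_q[a',b'].
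\]
We let $C^{(q)}$ be its number of non-zero values, and $C=\sum_qC^{(q)}$.
\end{definition}

The filtration is \emph{non-degenerate} if, for each $i$, its $n$ lower corners have distinct $i$-th coordinates. Any filtration becomes non-degenerate when ties are broken with faces first, and the original diagram is recovered by adding up values~\cite{GM,MP}. Our upper bounds then refer to the size of the refined diagram. Theorem~\ref{thm:ties} shows that this cannot be avoided.

Field operations and operations on $O(\log n)$-bit words have unit cost.

\subsection{Matroids}

We use the standard language of matroids~\cite{Oxley}. For the columns of a matrix, \emph{contracting} a set means passing to the quotient by its span. A \emph{circuit} is a minimal dependent set, and a \emph{loop} is a circuit with one element. Being equal or lying in a common circuit is an equivalence relation, and a matroid is \emph{connected} if there is only one class. The \emph{beta invariant} of a matroid $\cN$ on a set $T$ is
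\[
\beta(\cN)=(-1)^{\rk T}\sum_{X\subseteq T}(-1)^{|X|}\rk X .
\]

\begin{thm}[Crapo~\cite{Crapo}]\label{thm:crapo}
If $|T|\ge2$, then $\beta(\cN)>0$ when $\cN$ is connected, and $\beta(\cN)=0$ otherwise.
\end{thm}

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}
A \emph{$D$-graded matrix} $A$ is a matrix with a grade $g(e)\in\{0,\dots,n\}^D$ for each column $e$. It is \emph{non-degenerate} if no two columns have the same \emph{non-zero} value in the same coordinate. Let $S(x)=\{e:g(e)\le x\}$, and let $V(x)$ be the space of linear relations among the columns in $S(x)$. The \emph{nullity function} is $\nu_A(x)=\dim V(x)$.
\end{definition}

A $d$-filtration gives three $2d$-graded matrices in each degree $q$.
\begin{itemize}
\item $A_q'$ has a column $\sigma$ of grade $(g,g)$ for each $q$-simplex $\sigma$ and each lower corner $g$ of $\sigma$.
\item $A_q''$ has a column $\partial\tau$ of grade $(0,g)$ for each $(q+1)$-simplex $\tau$ and each lower corner $g$ of $\tau$.
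\item $A_q$ has the columns of both.
\end{itemize}
Each has at most $n$ rows and columns, and is non-degenerate if $F$ is. For arbitrary $a,b$, put
\[
h_q(a,b)=\dim\big(C_qF(a\wedge b)\cap B_qF(b)\big).
\]
Let $\ell_q(x)$ count the lower corners of $q$-simplices below $x$. Counting dimensions gives
\begin{equation}\label{eq:dims}
\begin{aligned}
h_q&=\nu_{A_q}-\nu_{A'_q}-\nu_{A''_q}, &\qquad \cc_q&=\zz_q+\bb_{q-1},\\
\nu_{A'_q}(a,b)&=(\ell_q-\cc_q)(a\wedge b), & \nu_{A''_q}(a,b)&=(\ell_{q+1}-\bb_q)(b).
\end{aligned}
\end{equation}
Note that the M\"obius inversion of $(a,b)\mapsto f(a\wedge b)$ is $\nabla f$ placed on the points $(a,a)$. That of $(a,b)\mapsto f(b)$ is $\nabla f$ placed on the points $(0,b)$.

\begin{lemma}\label{lem:dgm}
For every $d$-filtration, $\nabla h_q(a,b)=0$ unless $a\le b$, and
\[
\Dgm_q[a,b]=\nabla h_q(a,b)\quad(b\neq\top),\qquad
\Dgm_q[a,\top]=\nabla\zz_q(a)-\sum_b\nabla h_q(a,b).
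\]
\end{lemma}
\begin{proof}
If $a_i>b_i$, then lowering $a_i$ by one changes none of the values of $h_q$ that enter $\nabla h_q(a,b)$, so the sum cancels. It also cancels if some coordinate exceeds $n$. Boundaries are cycles, so $h_q(a,b)=ZB_q[a,b]$ for $a\le b\ne\top$. The stated values therefore sum to $ZB_q$ below every interval.
\end{proof}

By \eqref{eq:dims} and Lemma~\ref{lem:dgm}, the diagram can be assembled by sorting and adding once $\nabla\nu$ is known for all these matrices. The next lemma says that this detour loses only a constant factor.

\begin{lemma}\label{lem:size}
If $F$ is non-degenerate, then $n\le2C$, and the sizes of the nullity functions of all the $A_q,A'_q,A''_q$ sum to $O(C)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dgm} gives $\size{h_q}\le C^{(q)}$ and $\nabla\zz_q(a)=\sum_b\Dgm_q[a,b]$, so $\size{\zz_q}\le C^{(q)}$. Since $\bb_q(b)=h_q(\top,b)$, Lemma~\ref{lem:project} gives $\size{\bb_q}\le C^{(q)}$. Hence $\size{\cc_q}\le C^{(q)}+C^{(q-1)}$.

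At a lower corner $g$ of a $q$-simplex, $\nabla\cc_q(g)=1$. Indeed, that simplex contributes $1$, and no other simplex has a lower corner with first coordinate $g_1$. Thus $\size{\ell_q}\le\size{\cc_q}$, which sums to $n\le 2C$. The remaining claim follows from \eqref{eq:dims}.
\end{proof}

From now on, $A$ is a non-degenerate $D$-graded matrix with at most $n$ rows and columns, and $\nu=\nu_A$.

\section{M\"obius Inversion from Matroids}
\label{sec:matroids}

\subsection{Local formula}

A column $e\in S(x)$ \emph{owns} the coordinate $i$ at $x$ if $g_i(e)=x_i>0$. By non-degeneracy, a coordinate has at most one owner. Call the owners \emph{tight}, and let $T(x)$ be the set of them. Let $\cN(x)$ be the matroid on $T(x)$ obtained from $S(x)$ by contracting all columns that are not tight. We say that $x$ is \emph{attained} if each of its non-zero coordinates has an owner, that is, if $x$ is the join of the grades in $T(x)$.

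\begin{thm}\label{thm:local}
Let $x\ne0$ and $T=T(x)$. If $x$ is not attained, then $\nabla\nu(x)=0$. If $x$ is attained, then
\[
\nabla\nu(x)=\begin{cases}
1-\rk T&\text{if }|T|=1,\\
(-1)^{|T|+\rk T+1}\,\beta(\cN(x))&\text{if }|T|\ge2,
\end{cases}
\]
where ranks are taken in $\cN(x)$.
\end{thm}
\begin{proof}
Terms of $\nabla\nu(x)$ that lower a zero coordinate vanish. Lowering a set $I$ of non-zero coordinates removes from $S(x)$ exactly the owners of the coordinates in $I$. If some non-zero coordinate has no owner, the terms cancel in pairs.

Otherwise, group the terms by the set $X\subseteq T$ of tight columns that remain. The signs of the non-empty subsets of the coordinates owned by one column sum to $-1$. So the group of $X$ has total sign $(-1)^{|T|-|X|}$. Its nullity is $c+|X|-\rk X$, where $c$ is the nullity of $S(x)\setminus T$. Hence
\[
\nabla\nu(x)=\sum_{X\subseteq T}(-1)^{|T|-|X|}\big(c+|X|-\rk X\big).
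\]
For $|T|=1$ this is $1-\rk T$. For $|T|\ge2$ the terms $c+|X|$ cancel.
\end{proof}

\begin{rmk}
For a 2-filtration, $|T|\le4$. Every connected matroid on two to four elements has beta invariant $1$, except the four-point line, which has $2$. This accounts for the values $\pm1$ and $-2$ in the case analysis of~\cite{MP}.
\end{rmk}

\subsection{Ports}

The \emph{port} of a column $e$ is the monotone function $p$ with $p(x)=1$ if some relation in $V(x)$ has a non-zero coefficient at $e$, and $p(x)=0$ otherwise.

\begin{definition}
Let $p:\N^k\to\{0,1\}$ be monotone. A point $x$ is a \emph{corner} of $p$ if $p(x)=1$ and the function $I\mapsto p(x-\one_I)$ depends on every coordinate. That is, for each $i$ there is a set $I\not\ni i$ with $p(x-\one_I)\ne p(x-\one_I-\one_i)$.
\end{definition}

Minimal points of $\{p=1\}$ are corners, and $\nabla p$ vanishes away from corners. For a general monotone function, $\nabla p$ may vanish at corners too. For ports this does not happen.

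\begin{thm}[No cancellation]\label{thm:nocancel}
Let $p$ be the port of a column $e$ in a non-degenerate graded matrix. Then $\nabla p(x)\ne0$ at every corner $x$. In particular, $p$ has exactly $\size p$ corners.
\end{thm}
\begin{proof}
Add a last coordinate to the grades, equal to $1$ for $e$ and $0$ for the other columns. The new matrix is non-degenerate, and its nullity function $\bar\nu$ satisfies $\bar\nu(y,1)-\bar\nu(y,0)=p(y)$. So $\nabla p(x)=\nabla\bar\nu(x,1)$.

Let $x$ be a corner. Then $e$ is tight at $(x,1)$. The point $(x,1)$ is attained, since lowering a non-zero coordinate with no owner would not affect $p$. If $e$ is the only tight column, then $p(x)=1$ makes it a loop of $\cN(x,1)$, and Theorem~\ref{thm:local} gives $\nabla p(x)=1$.

Otherwise, let $f\neq e$ own a coordinate $i$. Choose $I\not\ni i$ with $p(x-\one_I)=1$ and $p(x-\one_I-\one_i)=0$. Let $X$ be the set of tight columns other than $e$ that are present at $x-\one_I$. In $\cN(x,1)$, the column $e$ is spanned by $X$ but not by $X\setminus\{f\}$. So $e$ and $f$ lie in a common circuit. This holds for every tight $f\ne e$, so $\cN(x,1)$ is connected. Theorems~\ref{thm:local} and~\ref{thm:crapo} finish the proof.
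\end{proof}

Let $\nu^j$ be the nullity function of $A$ when only the first $j$ coordinates of the grades are kept. Thus $\nu^D=\nu$, and $\nu^0$ is the nullity of the whole matrix. For a column $e$ with $t=g_j(e)>0$, consider the columns with $g_j\le t$, graded by their first $j-1$ coordinates. Let $p_{j,e}$ be the port of $e$ in this matrix. Since $e$ is the only column with $g_j=t$, we have $\nu^j(y,t)-\nu^j(y,t-1)=p_{j,e}(y)$. With Lemma~\ref{lem:project}, this gives
\begin{equation}\label{eq:levels}
\nabla\nu^j(y,g_j(e))=\nabla p_{j,e}(y),\qquad
\nabla\nu^j(y,0)=\nabla\nu^{j-1}(y)-\sum_e\nabla p_{j,e}(y),
\end{equation}
and $\nabla\nu^j$ vanishes at all other points.

\begin{corollary}\label{cor:budget}
For each $j$, the ports $p_{j,e}$ have at most $\size\nu$ corners in total.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:nocancel} and \eqref{eq:levels}, the total is at most $\size{\nu^j}$. Apply Lemma~\ref{lem:project}.
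\end{proof}

\subsection{Finding corners by joins}

We need two ways of computing $\nabla p$. The first works in any dimension, and uses a form of Weisner's identity~\cite{Weisner,Rota}.

\begin{lemma}\label{lem:joins}
Let $M\subseteq\{0,\dots,n\}^k$ be an antichain, and let $p$ be the indicator function of the upset it generates. Given $M$, one can compute $\nabla p$ in time $|M|\cdot\size p\cdot(k\log n)^{O(1)}$.
\end{lemma}
\begin{proof}
Fix $m\in M$. For every $x$,
\[
\sum_{u:\ u\vee m\le x}\nabla p(u)=[m\le x]\,p(x)=[m\le x].
\]
By uniqueness of M\"obius inversion, $\sum_{u:\,u\vee m=y}\nabla p(u)=0$ for every $y>m$. The point $u=y$ occurs in this sum, so
\begin{equation}\label{eq:weisner}
\nabla p(y)=-\sum_{u<y,\ u\vee m=y}\nabla p(u)\qquad\text{for all }m\in M\text{ with }m<y.
\end{equation}

Keep a priority queue of points, ordered by coordinate sum and initially containing $M$, where $\nabla p=1$. When a point $u$ with $\nabla p(u)\neq0$ is extracted, go through all $m\in M$ with $u\vee m\neq u$. Insert $y=u\vee m$ if it is not yet in the queue, and attach to it the record $(m,\nabla p(u))$. When a point $y\notin M$ is extracted, all its records are present. Pick any $m$ that occurs in them and evaluate \eqref{eq:weisner}.

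By \eqref{eq:weisner} and induction, every point of the support is inserted. At most $|M|\cdot\size p$ records are created.
\end{proof}

\subsection{Finding corners by walking}

The second method is for fixed dimension. It walks along the edges of the orthogonal surface that bounds the upset; see~\cite{FK} for these surfaces.

Let $p:\N^k\to\{0,1\}$ be monotone and non-zero, with minimal points in $\{0,\dots,n\}^k$. A point $y\in\{0,\dots,n,\infty\}^k$ is an \emph{extended corner} if its finite coordinates form a corner of the function obtained from $p$ by setting the other arguments to $n$. In particular, $(\infty,\dots,\infty)$ is one. Two extended corners are \emph{adjacent} if they differ in exactly one coordinate.

\begin{lemma}\label{lem:connected}
The graph of extended corners is connected.
\end{lemma}
\begin{proof}
For $z\in\R^k$ put
\[
P(z)=\big(p(\lfloor z\rfloor),\,[z_1\ge n+1],\dots,[z_k\ge n+1]\big).
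\]
This is a monotone map. Its \emph{germ} at $z$ is the function $\gamma_z(I)=P(z-\varepsilon\one_I)$, for small $\varepsilon>0$. The germ determines $P$ near $z$. Let $J(z)$ be the set of coordinates on which $\gamma_z$ depends. The \emph{flat} of $z$ consists of the points that agree with $z$ in the coordinates $J(z)$. The \emph{cell} of $z$ is the connected component of $z$ among the points of this flat with germ $\gamma_z$. Cells partition $\R^k$, each is open in its flat, and each is a union of open faces of the integer grid. They have two further properties.

\emph{(a) A cell contains every point between two of its points.} Indeed, each $\gamma_z(I)$ is monotone in $z$. So if $z\le w\le z'$ with $z,z'$ in a cell, the segment from $z$ to $w$ lies in the flat and has constant germ.

\emph{(b) The boundary $\overline X\setminus X$ of a cell $X$ is a union of cells of lower dimension.} Let $w\in\overline X\setminus X$, and let $Y$ be its cell. The germ at a point of $X$ near $w$ is obtained from $\gamma_w$ by fixing some variables, so $J(X)\subseteq J(w)$. If these sets were equal, the germs and flats would be equal, and $w$ would lie in $X$. So $Y$ has lower dimension. Near any point of $Y$, the map $P$ is invariant under small translations parallel to $Y$. These translations preserve the flat of $X$, so they move nearby points of $X$ within $X$. Hence $Y\cap\overline X$ is both open and closed in $Y$, and $Y\subseteq\overline X$.

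Let $X_0$ be the interior of $\{P=(1,0,\dots,0)\}$. It is bounded. It is a single cell, because each of its points can be moved upward within it to the open unit cube below $(n+1,\dots,n+1)$. Its closure is $\{z\in[0,n+1]^k:p(\lfloor z\rfloor)=1\}$. The $0$-cells in this closure are exactly the extended corners, with $n+1$ in place of $\infty$.

We show by induction on dimension that, for each cell $X\subseteq\overline{X_0}$, the closure $\overline X$ contains a $0$-cell, and all its $0$-cells lie in one component of the graph. A $1$-cell is a bounded axis-parallel segment, so its two endpoints are adjacent.

Let $X$ have dimension $l\ge2$, and identify its flat with $\R^l$. By (a), from any point outside $X$, one of the two rays in directions $\pm(1,\dots,1)$ avoids $X$. As $X$ is bounded and $l\ge2$, the set $\R^l\setminus X$ is connected. Thus $\R^l$ is the union of the closed connected polyhedra $\overline X$ and $\R^l\setminus X$. By the Mayer--Vietoris sequence their intersection, the boundary of $X$, is non-empty and connected.

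By (b), this boundary is a finite union of closures of lower cells. When two such closures meet, they share the closure of a cell, and hence a $0$-cell. The induction hypothesis now puts all their $0$-cells in one component. Taking $X=X_0$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:walk}
Fix $k$, and let $p$ be a port of a non-degenerate $k$-graded matrix. Then $\nabla p$ can be computed with $O((1+\size p)\log n)$ evaluations of $p$ and as many other operations.
\end{corollary}
\begin{proof}
If $p(n,\dots,n)=0$, stop. Otherwise, search the graph from $(\infty,\dots,\infty)$. To find the neighbors of $y$ in direction $i$, consider the lines in that direction through the points $y-\one_I$, where $I$ is a set of finite coordinates other than $i$. On each line, locate the jump of $p$ by binary search. An extended corner on the line through $y$ has its $i$-th coordinate at one of these jumps or at $\infty$, and the jumps determine which candidates qualify. At a finite corner, $\nabla p$ takes $2^k$ evaluations.

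Setting some arguments of $p$ to $n$ gives the port of the same column with those coordinates dropped. By Theorem~\ref{thm:nocancel} and Lemma~\ref{lem:project}, that port has at most $\size p$ corners. So there are at most $2^k\size p$ extended corners.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

We compute $\nabla\nu^1,\dots,\nabla\nu^D$ in turn. Stage $j$ starts with all columns present and deletes those with $g_j>0$, in decreasing order of $g_j$. Just before it deletes $e$, it computes $\nabla p_{j,e}$. Equation~\eqref{eq:levels} then gives $\nabla\nu^j$. The deletion step combines pairs of generators, as in Buchberger's algorithm or the double description method~\cite{FP}. Corollary~\ref{cor:budget} keeps the number of combinations under control.

\subparagraph*{Generating lists.}
A \emph{generating list} for a graded matrix is a list of pairs $(y,v)$, with $v\in V(y)$, such that each $V(x)$ is spanned by the vectors $v$ with $y\le x$. It need not be minimal. When there are no coordinates, any basis of the kernel is a generating list. Stage~1 starts with such a basis.

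\subparagraph*{Invariant.}
During stage $j$, we hold a generating list for the columns not yet deleted, graded by their first $j-1$ coordinates.

\subsection{Updates}

To delete $e$, write $p=p_{j,e}$. Call a pair $(y,v)$ \emph{affected} if $v_e\ne0$, and scale it so that $v_e=1$. By the invariant, the affected grades generate the upset $\{p=1\}$. If there are none, nothing needs to be done. Otherwise we perform four steps.

\begin{enumerate}
\item Find the set $M$ of minimal affected grades. For each $m\in M$, choose one affected pair $(m,w_m)$ and call it a \emph{pivot}.
\item Compute $\nabla p$ from $M$. By Theorem~\ref{thm:nocancel}, its support is the set of corners of $p$.
\item Replace each affected pair $(y,v)$ that is not a pivot by $(y,v-w_m)$, for any $m\in M$ with $m\le y$. Remove the pivots from the list, and set them aside with the grades $(m,g_j(e))$.
\item For each corner $y$, and each $i$ with $p(y-\one_i)=1$, choose $m_i\in M$ with $m_i\le y-\one_i$. Fix one such index $i_0$, if any exists. Add the pair $(y,w_{m_i}-w_{m_{i_0}})$ for each of the other indices $i$.
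\end{enumerate}

\begin{lemma}\label{lem:update}
These steps restore the invariant.
\end{lemma}
\begin{proof}
Every pair $(y,v)$ in the new list has $v\in V(y)$ and $v_e=0$. The old space $V(x)$ is spanned by the pivots below $x$ together with the vectors below $x$ that remain after Step~3. So its subspace $\{v_e=0\}$ is spanned by those remaining vectors and the differences $w_m-w_{m'}$ with $m,m'\le x$.

Call $m,m'\le x$ \emph{linked at $x$} if $w_m-w_{m'}$ is spanned by the vectors added in Step~4 with grades below $x$. This is an equivalence relation. We show by induction on $x$ that it has at most one class.

Suppose at least two elements of $M$ lie below $x$. Since $M$ is an antichain, none equals $x$, so each lies below some $x-\one_i$. By induction, those below the same $x-\one_i$ are linked. If $x$ is a corner, Step~4 links these groups. If not, $I\mapsto p(x-\one_I)$ is independent of some coordinate $l$. Then $p(x-\one_i)=1$ with $i\neq l$ implies $p(x-\one_i-\one_l)=1$. So every non-empty group meets the group below $x-\one_l$.
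\end{proof}

At the end of stage $j$, give each remaining pair $(y,v)$ the grade $(y,0)$, and add the pivots that were set aside. The result is a generating list for all columns, graded by $j$ coordinates. Indeed, let $t=g_j(e)>0$. If $p_{j,e}(y)=0$, then $V(y,t)=V(y,t-1)$. Otherwise $V(y,t)$ is spanned by $V(y,t-1)$ and any one pivot $w_m$ with $m\le y$. So stage $j+1$ can begin.

\subsection{Analysis}

\begin{thm}\label{thm:main}
The persistence diagrams of a non-degenerate $d$-filtration, in all degrees, can be computed in time $(d\log n)^{O(1)}\,C(n^2+C)$. For fixed $d$, they can be computed in time $O(Cn^2)$.
\end{thm}
\begin{proof}
Let $s$ be $\size\nu$ plus the number of columns of $A$. The initial basis has at most $s$ vectors and costs $O(n^2s)$. Only Step~4 creates vectors, fewer than $D$ for each corner. By Corollary~\ref{cor:budget}, the whole run meets at most $Ds$ corners, so it handles $O(D^2s)$ vectors. There are at most $Dn$ deletions, and each spends $O(n)$ field operations on each vector. The linear algebra therefore costs $O(D^3n^2s)$.

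For general $D$, sort the affected grades by coordinate sum and compare each with the pivots found so far. This carries out Step~1 and the choices in Step~3. Use Lemma~\ref{lem:joins} in Step~2, and scan $M$ in Step~4. Apart from sorting, a deletion costs $|M|\,s\,(D\log n)^{O(1)}$. The elements of $M$ are corners, so the numbers $|M|$ sum to at most $Ds$. The total time is $(D\log n)^{O(1)}s(n^2+s)$.

For fixed $D$, store the affected grades, and then $M$, in range trees~\cite{Bentley}. These find a stored point below a query point, if there is one, in time $\log^{O(1)}n$. They serve Steps~1, 3 and~4, and they evaluate $p$, so Step~2 can use Corollary~\ref{cor:walk}. This work totals $ns\log^{O(1)}n=O(n^2s)$.

Finally, run the algorithm with $D=2d$ on the matrices of Section~\ref{sec:prelim}. By Lemma~\ref{lem:size}, their values of $s$ sum to $O(C)$.
\end{proof}

\subsection{Sharing work between evaluations}

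For fixed $d$, we can also apply Corollary~\ref{cor:walk} directly to the ports of the last coordinate. It then remains to evaluate the rank $r(x)$ of $S(x)$ at many points. We do this by recursive deletion and contraction, an idea familiar from offline dynamic spanning trees~\cite{Eppstein}.

Let $2<\omega\le3$ be such that $k\times k$ matrices over the field can be multiplied in time $O(k^\omega)$. Echelon forms and column rank profiles take the same time~\cite{JPS}. The latter tell which columns are independent of the earlier ones.

\begin{lemma}\label{lem:oracle}
Fix $D\ge4$. Any $R\ge1$ adaptive evaluations of $r$ on $\{0,\dots,n\}^D$ can be answered in total time $O\big((n^\omega R^{1-\omega/(D-1)}+R)\log^2n\big)$.
\end{lemma}
\begin{proof}
Subdivide the grid into dyadic cubes. A query descends from the root cube to its point, and creates the cubes on the way that do not yet exist. A cube $Q$ stores a minor $A_Q$ of $A$, with the original grades and no more rows than columns. It also stores a function $\lambda_Q$, which is a constant plus a sum of steps $[x_i\ge g_i(e)]$ for columns $e$ removed at $Q$. Writing $r_Q$ for the rank function of $A_Q$, we maintain
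\begin{equation}\label{eq:model}
r(x)=r_Q(x)+\sum_{Q'\supseteq Q}\lambda_{Q'}(x)\qquad\text{for all }x\in Q.
\end{equation}

Let $Q$ have side $k$, least point $x^-$ and greatest point $x^+$. Start from the parent's matrix, or from $A$ at the root. Delete the columns not below $x^+$. Contract those below $x^-$, and make their rank the constant in $\lambda_Q$. Every remaining column $e$ has an \emph{active} coordinate, one with $x_i^-<g_i(e)\le x_i^+$. So at most $Dk$ columns remain, and none if $k=1$. With the steps kept sorted, \eqref{eq:model} answers a query in time $O(\log^2n)$.

We prune further. Suppose $e$ has exactly one active coordinate $i$. For $x\in Q$ with $x_i=g_i(e)$, put $\delta_e(x)=r(x)-r(x-\one_i)$. By non-degeneracy, no step in \eqref{eq:model} jumps there. So $\delta_e(x)$ is $0$ if the other current columns below $x$ span $e$, and $1$ otherwise. It is non-increasing in $x$.
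\begin{itemize}
\item If $\delta_e\equiv0$, delete $e$. It is redundant wherever it is present.
\item If $\delta_e\equiv1$, contract $e$ and add the step $[x_i\ge g_i(e)]$ to $\lambda_Q$. Wherever $e$ is absent, it is independent of the columns that are present, so the contraction does not change their rank.
\end{itemize}
Both operations preserve \eqref{eq:model}. The functions $\delta_e$ are defined by $r$, so all these removals can be made together. The extreme values of the $\delta_e$ are read from the column rank profiles along the edges of $Q$ through $x^-$ and $x^+$. Hence creating $Q$ costs $O(1+c^\omega)$, where $c$ is the number of columns of the parent.

A given column survives in only $O((n/k)^{D-2})$ cubes of side $k$. This is clear for the cubes in which it has two active coordinates. The cubes in which only $i$ is active lie in one slab, which splits into $O((n/k)^{D-2})$ diagonal chains. By monotonicity, $\delta_e$ is non-constant on at most one cube of each chain.

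Thus the cubes of side $k$ have $O(n(n/k)^{D-2})$ columns in total, and $O(k)$ each. At most $R$ of their children are created. Since $\omega\le D-1$, these children cost
\[
O\big(R+k^\omega\min\{R,(n/k)^{D-1}\}\big)=O\big(R+n^\omega R^{1-\omega/(D-1)}\big).
\]
Sum over the $O(\log n)$ values of $k$.
\end{proof}

\begin{thm}\label{thm:fast}
For fixed $d\ge2$, the persistence diagrams of a non-degenerate $d$-filtration can be computed in time $n^\omega C^{1-\omega/(2d-1)}\log^{O(1)}n$. Moreover, $C=O(n^{2d-1})$.
\end{thm}
\begin{proof}
Put $D=2d$. In the matrices of Section~\ref{sec:prelim}, every column has $g_D>0$. So by \eqref{eq:levels}, $\nabla\nu$ consists of the functions $\nabla p_{D,e}$.

A corner $y$ of $p_{D,e}$ has value $1$, while $y-(1,\dots,1)$ has value $0$. So each diagonal line contains at most one corner, and each port has $O(n^{D-2})$ of them. The matrices have $O(n)$ columns in total. With Lemma~\ref{lem:dgm}, this gives $C=O(n^{D-1})$.

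One evaluation of $p_{D,e}$ takes two evaluations of $r$. By Corollaries~\ref{cor:budget} and~\ref{cor:walk} and Lemma~\ref{lem:size}, each matrix needs $R=O(C\log n)$ evaluations. There are $O(\log n)$ matrices, because a $q$-simplex has $2^{q+1}-1$ faces. Apply Lemma~\ref{lem:oracle}. The bound on $C$ shows that the additive term $R$ is absorbed.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

Both constructions start with a multigraph whose edges have grades. To make it a simplicial complex, subdivide each edge into a \emph{short} edge and a \emph{long} edge. The long edge keeps the grade, and all vertices and short edges enter before every long edge. The coefficient field plays no role, so take it to be $\Z/2$.

\subsection{The quadratic term}

The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every $\delta>0$ there is a $k$ such that $k$-SAT on $v$ variables cannot be solved in time $O(2^{(1-\delta)v})$.

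\begin{thm}\label{thm:seth}
Assume SETH. For no constants $c$ and $\varepsilon>0$ can the diagrams of all non-degenerate $d$-filtrations be computed in time $O((nd)^cC^{2-\varepsilon})$. This holds even for graphs in which each simplex has one lower corner.
\end{thm}
\begin{proof}
Suppose there is such an algorithm, with $c\ge1$ and $\varepsilon<1$. Take a $k$-CNF formula on $v$ variables. Let $w\ge2$ be a constant, chosen below. After padding, split the variables into $2w$ blocks, each with $W=2^{\lceil v/2w\rceil}$ assignments. Constants in this proof may depend on $k$ and $w$.

For each non-empty set $\Gamma$ of at most $k$ blocks, let $R_\Gamma$ be the set of assignments to these blocks that satisfy all clauses contained in them. We may assume that no $R_\Gamma$ is empty. The parameters are the pairs $(\Gamma,\tau)$ with $\tau\in R_\Gamma$, so $d=O(W^k)$.

\emph{The filtration.} Join two \emph{poles} by two paths of $w$ \emph{links} each, one link per block. Link $i$ is a bundle of parallel edges: a \emph{choice} edge $(i,\alpha)$ for each assignment $\alpha$ of block $i$, and one \emph{guard} edge. For each $\Gamma$, also join the poles by a \emph{cover} edge. An edge is \emph{high} in the following coordinates, and \emph{low} in all others:
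\begin{itemize}
\item the choice $(i,\alpha)$, in those $(\Gamma,\tau)$ with $i\in\Gamma$ and $\tau_i\ne\alpha$;
\item the guard of link $i$, in all $(\{i\},\tau)$;
\item the cover of $\Gamma$, in all $(\Gamma,\tau)$.
\end{itemize}
In every coordinate, list first the two poles, then the other vertices, then the short edges, always in the same order. Then list the low long edges, followed by the high ones. Within each of these two groups, covers precede guards and guards precede choices. The positions in these lists are the grades. The filtration is non-degenerate, and $n=O(W)$.

Write $x\ll y$ if $x_i<y_i$ for all $i$. The definitions give the following facts.
\begin{enumerate}
\item[(a)] The guard of a link is $\ll$ the join of any two choices in that link. (Each $\tau$ disagrees with one of the two.)
\item[(b)] The cover of $\{i\}$ is $\ll$ the guard of link $i$.
\item[(c)] Take one choice per link, forming an assignment $\alpha$, and let $x$ be their join. If $\alpha|_\Gamma\notin R_\Gamma$, the cover of $\Gamma$ is $\ll x$. If $\alpha|_\Gamma\in R_\Gamma$, it is not below $x$, because all these choices are low in the coordinate $(\Gamma,\alpha|_\Gamma)$.
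\end{enumerate}

\emph{Satisfiable formulas.} Let $x$ be the join for a satisfying assignment. By (c), $F(x)$ contains no cover. By (b) and (a), it contains no guard and no further choice. So $F(x)$ has exactly one cycle, and this cycle is absent at all smaller grades. Hence $\Dgm_1[x,\top]=\nabla\zz_1(x)=1$.

\emph{Unsatisfiable formulas.} We claim that $C=O(W^{w+2})$. Here $\nu_{A'_0}=0$, $h_1=0$, $\zz_0=\ell_0$, and $\zz_1(b)=\nu_{A''_0}(0,b)=\nu_{A_0}(0,b)$. So Lemma~\ref{lem:dgm} gives $C=O(n+\size{\nu_{A_0}})$. The matroid of $A_0$ is that of the graph with an extra \emph{ground} node, where each vertex column is an edge to the ground.

By Theorem~\ref{thm:local}, a point $x$ in the support of $\nabla\nu_{A_0}$ is determined by $T=T(x)$, and $\cN(x)$ is connected if $|T|\ge2$. The vertex columns form a chain, so only the last one present can be tight. The same holds for the short edges. Thus there are $O(n^2)$ sets $T$ with no long edge or with one element. In all other cases, every short edge is contracted in $\cN(x)$, and $\cN(x)$ has no loop. By (a), $T$ then has at most one choice per link, since otherwise the guard would be contracted and turn the choices into loops.

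Suppose $T$ contains link edges from both paths. Then some cycle of present edges contains edges from both. We consider two cases.
\begin{itemize}
\item Some vertex column other than the poles is present. Then the columns of both poles are contracted, which identifies the poles with the ground.
\item The ground is adjacent only to poles. Then the cycle runs along both paths, so every link has an edge present. By (b) if one of these is a guard, and by (c) otherwise, some cover is present and not tight. Contracting it identifies the poles.
\end{itemize}
In both cases, the identified node separates the two paths. So no circuit of $\cN(x)$ meets both, a contradiction.

Therefore $T$ consists of at most one vertex column, some of the $O(1)$ guards and covers, and at most one choice in each of the $w$ links of one path. This leaves $O(nW^w)$ possibilities, and proves the claim.

\emph{Deciding the formula.} Run the algorithm for the time it would need if $C$ obeyed this bound. If it does not stop, the formula is satisfiable. If it stops, check for each non-zero $\Dgm_1[x,\top]$ whether the long edges of $F(x)$ spell a satisfying assignment. The total time is
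\[
O\big(W^{c(k+1)+(w+2)(2-\varepsilon)}\big).
\]
Choose $w$ with $c(k+1)+4\le\varepsilon w/2$. The time is then $O(W^{2w(1-\varepsilon/4)})=O(2^{(1-\varepsilon/4)v})$. This holds for every $k$, contradicting SETH.
\end{proof}

\subsection{Ties}

With ties, different parts of a complex can cancel in the diagram, and this can hide a hard problem. We use two facts about deciding whether a graph on $N$ vertices has a $k$-clique. It is NP-complete, and under the Exponential Time Hypothesis (ETH) it has no algorithm with running time $f(k)N^{o(k)}$ for any computable $f$~\cite{CHKX}.

\begin{thm}\label{thm:ties}
Consider possibly degenerate $d$-filtrations of graphs, with one lower corner per simplex. Their diagrams cannot be computed in time $(ndC)^{O(1)}$ unless $\mathrm P=\mathrm{NP}$. Under ETH, they cannot be computed in time $f(d)(nC)^{o(d)}$ for any computable $f$.
\end{thm}
\begin{proof}
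Take a graph on $\{1,\dots,N\}$, let $3\le k\le N$, and put $d=2k$. All grades will be at least $(1,\dots,1)$, where the vertices and short edges enter. We consider only points $x\ge(1,\dots,1)$. Say that $i\le k$ \emph{selects} $u\in\{1,\dots,N\}$ at $x$ if $x_{2i-1}\ge u$ and $x_{2i}\ge N+1-u$. The numbers selected by $i$ form an interval.

Let $\chi(x)=1$ if some $i$ selects two consecutive numbers, and $\chi(x)=0$ otherwise. For $i<j$, let $\psi_{ij}(x)=1$ if $\chi(x)=1$ or if $i$ and $j$ select adjacent vertices, and $\psi_{ij}(x)=0$ otherwise. Each of these functions is the indicator of an upset with an explicit list of $O(N^2)$ generators. The difference $\prod\psi_{ij}-\chi$ equals $1$ exactly when each $i$ selects a single vertex and these vertices form a clique. It is $0$ elsewhere.

Let $\psi$ be such an indicator, with generators $g_1,\dots,g_l$, and let $o_\psi(x)$ count the generators below $x$. The \emph{rank} of a graded multigraph at $x$ is the size of a spanning forest of the edges below $x$. A bundle of parallel edges with grades $g_1,\dots,g_l$ has rank $\psi$. The complete graph on $l$ nodes, with grade $g_u\vee g_{u'}$ on the edge $uu'$, has rank $o_\psi-\psi$.

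Take the disjoint union of a cycle whose $\binom k2$ links are the bundles of the $\psi_{ij}$, the complete graph of each $\psi_{ij}$, and the bundle of $\chi$. It has $N^{O(1)}$ edges, and its rank is
\[
\rho=\Big(\sum\psi_{ij}-\prod\psi_{ij}\Big)+\sum\big(o_{\psi_{ij}}-\psi_{ij}\big)+\chi
=\sum o_{\psi_{ij}}-\Big(\prod\psi_{ij}-\chi\Big).
\]
So there is no $k$-clique if and only if $\rho=\sum o_{\psi_{ij}}$. In that case $\size\rho\le n$.

On points above $(1,\dots,1)$, the function $h_0(a,b)$ is $\rho(b)$ plus a constant, $\zz_0$ is constant, and $\zz_1$ is the number of long edges present minus $\rho$. By Lemma~\ref{lem:dgm}, $C=O(n+\size\rho)$, and $\nabla\rho$ can be read from $\Dgm_1$.

Run the supposed algorithm for the time it would need if $C=O(n)$. There is no clique if and only if it stops and returns $\nabla\rho=\sum\nabla o_{\psi_{ij}}$. This decides the clique problem in polynomial time in the first case, and in time $f'(k)N^{o(k)}$ in the second.
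\end{proof}

\section{Conclusion}

The generalized persistence diagram of a non-degenerate filtration can be computed in time polynomial in its size, however many parameters there are. Up to factors polynomial in the input, the time is linear in $C$ for fixed $d$. It is quadratic for unbounded $d$, where SETH rules out a smaller exponent. Since $\nabla\nu$ is the numerator of a multigraded Hilbert series, the same algorithms compute this series for the kernel of any non-degenerate graded matrix.

We have not determined the best dependence on $n$. For two parameters, the algorithm of~\cite{MP} spends linear time per interval after a cubic overhead. We do not know whether a bound of the form $n^{O(1)}+O(Cn)$, with an exponent independent of $d$, holds for every fixed $d$. We also do not know whether, for unbounded $d$, the diagram of a single degree can be computed in time polynomial in its own size.

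\end{document}
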